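# The phase diagram of the catalytic branching random walk and the exact speed of localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles perform rate-one simple random walks on $\mathbb Z^d$. They split in two at rate $\lambda_0$ at the origin and at rate $\lambda\in(0,\lambda_0)$ elsewhere. Mailler and Schapira proved that the empirical distribution converges almost surely if $\lambda_0>2d-1+2d\lambda$. We determine its almost sure behaviour for all parameters. It localises if and only if $\lambda_0-\lambda$ exceeds the escape probability of the walk. Below this threshold it is asymptotically Gaussian, and at the threshold it has an explicit non-Gaussian diffusive limit. We also find the exact speed of convergence throughout the localised phase. The speed undergoes a second phase transition, with dimension-dependent corrections.

## 1. Introduction

### 1.1 The model and previous results

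Start with one particle at $0\in\mathbb Z^d$. Each particle jumps at rate 1 to a uniformly chosen neighbour. It splits in two at rate $\lambda>0$ away from the origin, and at rate $\lambda_0=\lambda+\beta$ at the origin, where $\beta>0$. Let $\Pi_t(x)$ be the number of particles at $x$ at time $t$, let $N_t=\sum_x\Pi_t(x)$, and let $\widehat\Pi_t=\Pi_t/N_t$. Let $\gamma$ be the probability that simple random walk never returns to its starting point, so that $\gamma=0$ for $d\le2$.

The best results I know for this model are those of Mailler and Schapira [MS]. They prove that, almost surely:

- $\widehat\Pi_t$ converges to a deterministic probability measure $\nu$ if $\lambda_0>2d-1+2d\lambda$;
- $\liminf\widehat\Pi_t(0)\ge1-1/\beta$ if $\beta>1$;
- $\widehat\Pi_t(x)\to0$ for every $x$ if $\beta<\gamma$.

They also exclude a deterministic limiting probability measure when $\beta\le\gamma$. They conjecture localisation for all $\beta>\gamma$ and a Gaussian limit for $\beta<\gamma$. They leave open the speed of convergence and the convergence of $e^{-(\lambda+\beta\nu(0))t}\Pi_t$.

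The following related results are known.

- **Means.** The asymptotics of $\mathbb E\Pi_t$ reduce to those of the model with $\lambda=0$ [ABY], or equivalently of the homopolymer. Cranston and Molchanov [CM] found Gaussian mixtures as limits of the critical homopolymer in dimensions 3 and 4.
- **Laws of large numbers.** General strong laws hold under a spectral gap or an ergodicity assumption on the mean semigroup [CS, CRY, BBC]. Laws in $L^2$ beyond that setting are in [JoS]. Bocharov and Wang [BW] study growth rates for the one-dimensional Brownian analogue of our model.
- **Fluctuations.** The division into three fluctuation regimes is classical for finitely many types [A, J]. For general type spaces see [RSZ, CZ, DH].

### 1.2 Notation

Let $S$ be the rate-one simple random walk, with laws $\mathbf P_x$ and generator $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$. Put
$$p_t(x)=\mathbf P_0(S_t=x),\qquad p(t)=p_t(0),\qquad G_z(x)=\int_0^\infty e^{-zt}p_t(x)\,dt .$$
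Then $\gamma=1/G_0(0)$ and $p(t)\sim c_dt^{-d/2}$, where $c_d=(d/2\pi)^{d/2}$. We write $\langle f,f'\rangle=\sum_xf(x)f'(x)$ and $|x|=\sum_i|x_i|$. Define
$$Hf=\Delta f+\beta f(0)\delta_0,\qquad P_t=e^{tH},\qquad a(x)=\int_0^\infty(p(t)-p_t(x))\,dt,\qquad g=1-\beta a .$$

If $\beta>\gamma$, let $\theta>0$ be the unique solution of $\beta G_\theta(0)=1$, and put
$$h=\beta G_\theta,\qquad \nu=\theta G_\theta .$$
Then $\nu$ is a probability measure and $\theta=\beta\nu(0)$. If $\beta\le\gamma$, put $\theta=0$ and $h=g$. In all cases let $\rho=\lambda+\theta$.

Let $\tau=\inf\{t\ge0:S_t=0\}$ and $r(t)=\mathbf P_{e_1}(\tau>t)$. As recalled in Lemma 8,
$$r(t)\sim\sqrt{2/(\pi t)}\quad(d=1),\qquad r(t)\sim\pi/\log t\quad(d=2),\qquad r(t)\to\gamma\quad(d\ge3).\tag{1}$$
Finally, put
$$\Lambda f(x)=(\lambda+\beta\delta_0(x))f(x)^2+\frac1{2d}\sum_{y\sim x}(f(y)-f(x))^2 .$$

### 1.3 Results

**Theorem 1 (strong law for all parameters).** For all $d\ge1$, $\lambda>0$ and $\beta>0$, the limit $W=\lim e^{-\rho t}\langle h,\Pi_t\rangle$ exists almost surely and in $L^2$. Almost surely, $W>0$,
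$$\frac{\|\Pi_t-W\,\mathbb E\Pi_t\|_1}{\mathbb EN_t}\to0,\qquad\text{and}\qquad\frac{\Pi_t(x)}{\mathbb E\Pi_t(x)}\to W\quad\text{for every }x .$$

Let $\widehat\Pi^{\rm sc}_t$ be the image of $\widehat\Pi_t$ under $x\mapsto x/\sqrt t$. Let $\mathcal N$ be a centred Gaussian vector with covariance $\mathrm{Id}/d$, which is the covariance of $S_1$.

**Theorem 2 (phase diagram).** The following hold almost surely.

**(a)** If $\beta>\gamma$, then $\|\widehat\Pi_t-\nu\|_1\to0$ and $e^{-\rho t}N_t\to W_*:=\beta W/(\theta\|h\|_2^2)$.

**(b)** If $\beta<\gamma$, then $\|\widehat\Pi_t-p_t\|_1\to0$. In particular $\widehat\Pi_t^{\rm sc}$ converges weakly to the law of $\mathcal N$. Moreover
$$e^{-\lambda t}N_t\to\frac{\gamma W}{\gamma-\beta},\qquad t^{d/2}\,\widehat\Pi_t(x)\to\frac{c_d\,\gamma\,h(x)}{\gamma-\beta}.$$

**(c)** Suppose $\beta=\gamma$, so that $d\ge3$. Put $\alpha=1/2$ if $d=3$ and $\alpha=1$ if $d\ge4$. Then $\widehat\Pi_t^{\rm sc}$ converges weakly to the law of $\sqrt{1-U^{1/\alpha}}\,\mathcal N$, where $U$ is uniform on $[0,1]$ and independent of $\mathcal N$. Moreover $t\,\widehat\Pi_t(x)\to\alpha G_0(x)$ and $N_t\sim We^{\lambda t}\ell(t)$, where
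$$\ell(t)=\frac{\sqrt t}{\pi\gamma c_3}\ \ (d=3),\qquad\ell(t)=\frac t{\gamma c_4\log t}\ \ (d=4),\qquad\ell(t)=\frac t{\gamma\|G_0\|_2^2}\ \ (d\ge5).$$

Thus localisation holds if and only if $\lambda_0>\lambda+\gamma$. The speed of localisation changes at a second threshold,
$$\beta_2=1/G_\lambda(0)>\gamma ,$$
which is the value of $\beta$ at which $\theta=\lambda$. For example, in $d=1$ we have $\theta=\sqrt{1+\beta^2}-1$ and $\beta_2=\sqrt{\lambda^2+2\lambda}$.

**Theorem 3 (exact speed).**

**(a)** Let $\gamma<\beta<\beta_2$. Then $V=\lim e^{-\lambda t}\langle g,\Pi_t\rangle$ exists and is non-zero almost surely. Almost surely, for every $x$,
$$\frac{e^{\theta t}}{r(t)}\big(\widehat\Pi_t(x)-\nu(x)\big)\to\frac{V}{(\beta-\gamma)W_*}\,\nu(x).$$
Moreover $e^{\theta t}\|\widehat\Pi_t-\nu\|_1/r(t)$ almost surely has a positive lower limit and a finite upper limit.

**(b)** Let $\beta=\beta_2$ and $v(t)=\int_0^tr(s)^2ds$. By (1), $v(t)$ is asymptotic to $\frac2\pi\log t$ if $d=1$, to $\pi^2t/\log^2t$ if $d=2$, and to $\gamma^2t$ if $d\ge3$. In the sense of finite-dimensional distributions on $\mathbb Z^d$,
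$$\sqrt{N_t/v(t)}\,\big(\widehat\Pi_t-\nu\big)\Rightarrow\sigma\,\xi\,\nu,\qquad\sigma^2=\frac{2\lambda(1+\langle\nu,g^2\rangle)}{(\beta-\gamma)^2},$$
where $\xi$ is a single standard normal variable.

**(c)** Let $\beta>\beta_2$. Then $\sqrt{N_t}(\widehat\Pi_t-\nu)$ converges in law in $\ell^1(\mathbb Z^d)$ to a centred Gaussian element $\mathcal G$. For bounded $f$, with $\bar f=f-\langle\nu,f\rangle$,
$$\operatorname{Var}\langle f,\mathcal G\rangle=\int_0^\infty e^{(\lambda-\theta)s}\langle\nu,\Lambda(P_s\bar f)\rangle\,ds .$$
This is finite, and it is positive unless $f$ is constant.

### 1.4 What is new

Theorem 2(a) replaces the condition in the main theorem of [MS] by the optimal one. Together with Theorem 2(b), it proves both conjectures quoted above. Theorem 2(a) alone could also be approached by checking the hypotheses of the general strong laws cited above, and Theorem 3(c) is of the classical "small branching" type. The main contributions, which to my knowledge are new, go further.

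1. Theorems 1 and 2(b,c) give almost sure global and local asymptotics for $\beta\le\gamma$, including the critical point. Here there is no spectral gap and no limiting probability distribution on $\mathbb Z^d$.
2. Theorem 3(a,b) locates the second threshold and gives the exact error below it and at it. The error is governed by the edge of the continuous spectrum of $H$, not by an isolated eigenvalue. This is the source of the factors $r(t)$ and $v(t)$.

The main tool is the pathwise formula (8), which reduces almost sure statements to deterministic estimates on $P_t$. It is a variation-of-constants formula in the spirit of the martingale decompositions in [J, BBC]. The first-moment estimates of Section 4 are essentially known [ABY, CM], and we include short proofs.

From [MS] we use only Lemma 2.1, which implies that $\Pi_t(0)\to\infty$ almost surely. We also use the local central limit theorem for $S$ and two standard theorems.

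- **Tauberian theorem** [BGT, §1.7]. Let $f\ge0$ be monotone, with Laplace transform asymptotic to $z^{-\alpha}L(1/z)$ as $z\downarrow0$, where $\alpha>0$ and $L$ is slowly varying. Then $f(t)\sim t^{\alpha-1}L(t)/\Gamma(\alpha)$ and $\int_0^tf\sim tf(t)/\alpha$.
- **Martingale central limit theorem** [JaS, Ch. VIII]. Consider square-integrable martingales started at 0, with jumps bounded by constants tending to 0. If their terminal predictable brackets converge in probability to a constant $\varsigma^2$, then their terminal values converge in law to $N(0,\varsigma^2)$.

Throughout, $C$ denotes a deterministic constant and $K$ an almost surely finite random constant. Both may change from line to line. We put $w(x)=(1+|x|)^2$ and $\|f\|_w=\langle w,|f|\rangle$.

## 2. The mean semigroup

Let $\varphi(k)=1-\frac1d\sum_i\cos k_i$. Then
$$p_t(x)=\int_{[-\pi,\pi]^d}e^{-t\varphi(k)}\cos(k\cdot x)\frac{dk}{(2\pi)^d},\qquad a(x)=\int_{[-\pi,\pi]^d}\frac{1-\cos(k\cdot x)}{\varphi(k)}\frac{dk}{(2\pi)^d}.$$
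Hence $p$ is decreasing, $p_t(x)\le p(t)$, $0\le a\le Cw$, $\Delta a=\delta_0$ and $a(e_1)=1$. Also
$$\mathbf E_xe^{-z\tau}=G_z(x)/G_z(0)\quad(z>0),\qquad\mathbf P_x(\tau<\infty)=1-\gamma a(x).$$
Using $(z-\Delta)G_z=\delta_0$, we obtain in all cases
$$Hg=0,\qquad Hh=\theta h,\qquad0<h\le h(0)=1 .$$

The operator $H$ is symmetric. It is bounded on every $\ell^q$ and for the norm $\|\cdot\|_w$. The kernel of $P_t$ is
$$u_t(x,y)=\mathbf E_x\big[e^{\beta\int_0^t\delta_0(S_s)ds};\,S_t=y\big],$$
and the many-to-one formula gives $\mathbb E\Pi_t(y)=e^{\lambda t}u_t(0,y)$. Put $m(t)=u_t(0,0)$ and $Z_t=\sum_yu_t(0,y)$. Duhamel's formula reads
$$u_t(x,y)=p_t(y-x)+\beta\int_0^tu_s(x,0)\,p_{t-s}(y)\,ds.\tag{2}$$
Iterating (2) and using $p_t(\cdot)\le p(t)$ gives the first relation below. Summing (2) over $y$ then gives the other two:
$$u_t(x,y)\le m(t),\qquad Z_t=1+\beta\int_0^tm(s)\,ds,\qquad\|P_tf\|_1\le Z_t\|f\|_1.\tag{3}$$

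For $z>\theta$ we have $\beta G_z(0)\le1$. Cauchy–Schwarz gives $f(0)^2\le G_z(0)\langle f,(z-\Delta)f\rangle$, so $\langle f,Hf\rangle\le z\|f\|_2^2$. Thus $H\le\theta$ on $\ell^2$ and $m(t)\le e^{\theta t}$. In particular $Z_t\le C(1+t)e^{\theta t}$, and $Z_t\le Ce^{\theta t}$ if $\theta>0$.

For every $k\ge0$ we also have
$$\sum_y(1+|y|)^ku_t(0,y)\le C_k(1+t)^{k+1}e^{\theta t}.\tag{4}$$
To see this, let $J$ be the number of jumps of $S$ by time $t$, and let $B=\beta+e^2$. The event $\{J\le Bt\}$ contributes at most $(1+Bt)^kZ_t$. Its complement contributes at most $C_ke^{\beta t-Bt}\,\mathbf Ee^{2J}\le C_k$.

## 3. A pathwise formula

We use Dynkin's formula in the following form. Suppose that $f_s(x)$ and $\partial_sf_s(x)$ are continuous in $s$ and uniformly bounded on bounded time intervals. Then
$$\langle f_t,\Pi_t\rangle-\int_0^t\langle(\partial_s+\lambda+H)f_s,\Pi_s\rangle\,ds\quad\text{is a martingale with bracket}\quad\int_0^t\langle\Lambda f_s,\Pi_s\rangle\,ds.\tag{5}$$
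Its jump at time $s$ is at most $2\|f_s\|_\infty$ in absolute value. It is square-integrable because $N_t$ is dominated by a Yule process of rate $\lambda_0$.

In particular, $W_t=e^{-\rho t}\langle h,\Pi_t\rangle$ is a martingale. Its expected bracket is at most $C\int_0^\infty e^{-2\rho s}\mathbb EN_s\,ds<\infty$. So $W_t\to W$ almost surely and in $L^2$, and $\mathbb EW=1$.

Define the finitely supported random functions
$$X_t=e^{-\lambda t}\Pi_t,\qquad Y_t=X_t-\int_0^tHX_s\,ds .$$
Solving this linear equation for $X$ gives
$$X_t=Y_t+\int_0^tP_{t-s}HY_s\,ds.\tag{6}$$

**Lemma 4.** Almost surely, for all $t\ge0$,
$$\|Y_t\|_w\le K(1+t)^{d+5}e^{(\theta-\lambda)_+t/2}.\tag{7}$$
If $\theta<\lambda$, then $Y_t$ converges in $\|\cdot\|_w$ to a limit $Y_\infty$, almost surely and in $L^2$. In that case, with $R_t=Y_t-Y_\infty$ and $\eta=(\lambda-\theta)/4$,
$$X_t=P_tY_\infty+R_t+\int_0^tP_{t-s}HR_s\,ds,\qquad\|R_t\|_w\le Ke^{-\eta t}.\tag{8}$$

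*Proof.* By (5), $Y_t(x)$ is a martingale with bracket $\int_0^te^{-2\lambda s}\langle\Lambda\delta_x,\Pi_s\rangle ds$, and $\Lambda\delta_x(y)\le C\mathbf 1_{|y-x|\le1}$. By Cauchy–Schwarz,
$$\|f\|_w^2\le C\sum_x(1+|x|)^{d+5}f(x)^2 .$$
Let $D_j=\sup_{j\le t\le j+1}\|Y_t-Y_j\|_w$. Doob's inequality in each coordinate, together with (4), gives
$$\mathbb ED_j^2\le C(1+j)^{d+6}e^{(\theta-\lambda)j}.$$
Hence $\sum_j(1+j)^{-d-8}e^{(\lambda-\theta)j}D_j^2$ has finite mean, and so
$$D_j\le K(1+j)^{d/2+4}e^{(\theta-\lambda)j/2}.$$
Summing these bounds over $j$ gives (7), the convergence of $Y_t$, and the bound on $R_t$. The identity in (8) follows from (6), because $Y_\infty+\int_0^tP_{t-s}HY_\infty\,ds=P_tY_\infty$. ∎

Since $Hg=0$, we have $\langle g,X_t\rangle=\langle g,Y_t\rangle$, and this is a martingale of mean 1. Since $|g|\le Cw$, for $\theta<\lambda$ it converges almost surely and in $L^2$ to
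$$V=\langle g,Y_\infty\rangle .$$
If $\beta\le\gamma$, then $V=W$.

**Lemma 5.** $W>0$ almost surely. If $\theta<\lambda$, then $V\ne0$ almost surely.

*Proof.* With positive probability nothing happens before time 1, and then $W_1=e^{-\rho}\neq1$. So $0<\operatorname{Var}W<\infty$. Let $W^{(1)},W^{(2)},\dots$ be independent copies of $W$. By the central limit theorem,
$$\pi_j:=\sup_{y\in\mathbb R}\mathbb P\big(W^{(1)}+\dots+W^{(j)}=y\big)\to0 .$$
Given the process up to time $t$, the variable $e^{\rho t}W$ is a sum of $\Pi_t(0)$ independent copies of $W$ and an independent term coming from the other particles. Hence $\mathbb P(W=0)\le\mathbb E\pi_{\Pi_t(0)}$, which tends to 0 because $\Pi_t(0)\to\infty$.

The same argument, with $(g,\lambda)$ in place of $(h,\rho)$, applies to $V$. ∎

## 4. The subcritical and critical phases

In this section $0<\beta\le\gamma$. Thus $d\ge3$, $\theta=0$ and $h=g$. Since $H\le0$, the function $m$ is non-increasing.

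**Lemma 6.** If $\beta<\gamma$, then $m(t)\sim(1-\beta/\gamma)^{-2}p(t)$ and $Z_t\to(1-\beta/\gamma)^{-1}$. If $\beta=\gamma$, then $Z_t\sim\ell(t)$ and $m(t)\sim\alpha Z_t/(\gamma t)$.

*Proof.* By (2), $m=\sum_{k\ge1}\beta^{k-1}p^{*k}$.

Let $\beta<\gamma$. Since $\int_0^\infty p=1/\gamma$, we get $\int_0^\infty m=1/(\gamma-\beta)$, which gives the limit of $Z_t$. Singling out the largest of the $k$ time increments gives
$$p^{*k}(t)=k\int p\Big(t-\sum_{i<k}s_i\Big)\,\mathbf 1\Big\{\max_{i<k}s_i\le t-\sum_{i<k}s_i\Big\}\prod_{i<k}p(s_i)\,ds_i .$$
On the domain of integration the first factor is at most $p(t/k)\le Ck^{d/2}p(t)$. So $p^{*k}(t)/p(t)$ tends to $k\gamma^{1-k}$ and is bounded by $Ck^{1+d/2}\gamma^{1-k}$. Summing over $k$ by dominated convergence gives the asymptotics of $m$.

Let $\beta=\gamma$. The Laplace transform of $m$ is
$$\frac{G_z(0)}{1-\gamma G_z(0)}\sim\frac1{\gamma^2(G_0(0)-G_z(0))}\qquad(z\downarrow0).$$
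The difference $G_0(0)-G_z(0)=\int_0^\infty(1-e^{-zt})p(t)\,dt$ is asymptotic to
$$2c_3\sqrt{\pi z}\ \ (d=3),\qquad c_4z\log(1/z)\ \ (d=4),\qquad z\int_0^\infty tp(t)\,dt=z\|G_0\|_2^2\ \ (d\ge5).$$
The Tauberian theorem and (3) finish the proof. ∎

In particular $m$ is regularly varying, so $m(t/2)\le Cm(t)$. We also have $p\le m\le1$. Treating $s\le t/2$ and $s>t/2$ separately gives
$$m(t-s)\le C(1+s)^{d/2}m(t)\qquad(0\le s\le t).\tag{9}$$

**Lemma 7.** For $f\in\ell^1$ and $y\in\mathbb Z^d$,
$$P_tf(y)/m(t)\to h(y)\langle h,f\rangle,\qquad\|P_tf-\langle h,f\rangle P_t\delta_0\|_1=o(Z_t).$$
If $\beta<\gamma$, then also $\|P_t\delta_0/Z_t-p_t\|_1\to0$.

*Proof.* By (3) and density, it suffices to take $f=\delta_x$.

Every bounded solution of $H\phi=0$ equals $\phi(0)h$. Indeed, $\phi-\phi(0)h$ vanishes at 0, so it is a bounded harmonic function for $\Delta$. By Liouville's theorem it is constant, hence zero.

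The spectral theorem gives $\|HP_{t/2}\|_{2\to2}\le2/t$. Also $\|P_{t/4}\delta_x\|_2^2=u_{t/2}(x,x)\le m(t/2)$. Therefore
$$|\langle\delta_x,HP_t\delta_y\rangle|\le2m(t/2)/t=o(m(t)).$$
The kernels $u_t/m(t)$ are bounded by 1. By the last display, each of their pointwise subsequential limits is annihilated by $H$ in each variable. Each such limit equals 1 at $(0,0)$, so it is $h(x)h(y)$. This proves the first claim.

If $\beta=\gamma$, then $Z_t\to\infty$. By (2) and the first claim,
$$\|u_t(x,\cdot)-h(x)u_t(0,\cdot)\|_1\le2+\beta\int_0^t|u_s(x,0)-h(x)m(s)|\,ds=o(Z_t).$$

If $\beta<\gamma$, put $\zeta(x)=\lim_tP_t1(x)=1+\beta\int_0^\infty u_s(x,0)\,ds$. This function is bounded and $P_s\zeta=\zeta$ for all $s$, so $\zeta=\zeta(0)h$. The local central limit theorem gives $\|p_{t-s}(\cdot-x)-p_t\|_1\to0$ for fixed $s$ and $x$. Dominated convergence in (2) then gives $\|u_t(x,\cdot)-\zeta(x)p_t\|_1\to0$. This proves the remaining claims. ∎

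**Proof of Theorem 1 for $\beta\le\gamma$.** By (8),
$$X_t-WP_t\delta_0=P_t(Y_\infty-W\delta_0)+R_t+\int_0^tP_{t-s}HR_s\,ds.\tag{10}$$
We have $\langle h,Y_\infty-W\delta_0\rangle=0$ and $\langle h,HR_s\rangle=0$ for every $s$. We now argue for a fixed realisation.

Take $\ell^1$ norms in (10) and divide by $Z_t$. The first two terms tend to 0, by Lemma 7 and (8). The integrand tends to 0 for each $s$ by Lemma 7, and it is at most $Ke^{-\eta s}$ by (3). By dominated convergence, $\|X_t-WP_t\delta_0\|_1=o(Z_t)$. This is the first limit in Theorem 1.

Next evaluate (10) at $y$ and divide by $m(t)$. The first term tends to 0 by Lemma 7, and the second because $m\ge p$. The integrand tends to 0 for each $s$, and it is at most $K(1+s)^{d/2}e^{-\eta s}$ by (3) and (9). So $X_t(y)-Wu_t(0,y)=o(m(t))$. Since $u_t(0,y)\sim h(y)m(t)$, the second limit follows. ∎

**Proof of Theorem 2(b,c).** Let $q_t=u_t(0,\cdot)/Z_t$. Theorem 1 gives, almost surely,
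$$N_t\sim We^{\lambda t}Z_t,\qquad\|\widehat\Pi_t-q_t\|_1\to0,\qquad\widehat\Pi_t(x)\sim h(x)m(t)/Z_t .$$
When $\beta=\gamma$ we have $h=\gamma G_0$. Lemmas 6 and 7 now give every assertion except the critical scaling limit.

By (2), $q_t$ is the law of $S_{t-T_t}$, where $T_t$ is independent of $S$ and $\mathbf P(T_t\le s)=Z_s/Z_t$ for $0\le s\le t$. When $\beta=\gamma$, the function $Z$ is regularly varying with index $\alpha$, so $T_t/t\Rightarrow U^{1/\alpha}$. The characteristic function of $S_{t-T_t}/\sqrt t$ therefore satisfies
$$\mathbf Ee^{-(t-T_t)\varphi(k/\sqrt t)}\to\mathbf Ee^{-(1-U^{1/\alpha})\|k\|_2^2/(2d)} .$$
Since $\|\widehat\Pi_t-q_t\|_1\to0$, the measure $\widehat\Pi_t^{\rm sc}$ has the same weak limit. ∎

## 5. The localised phase

From now on $\beta>\gamma$. Then $h(x)=\mathbf E_xe^{-\theta\tau}\le(1+\theta)^{-|x|}$. Put $\kappa=\|h\|_2^{-2}$ and
$$Q_t(x,y)=u_t(x,y)-\kappa e^{\theta t}h(x)h(y).$$
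Thus $Q_0$ is the orthogonal projection onto $h^\perp$, and $Q_t=Q_0P_t=P_tQ_0$. We need sharp estimates on $Q_t$. We begin with a classical fact about hitting times.

**Lemma 8.** The asymptotics (1) hold. Moreover $\mathbf P_x(\tau>t)/r(t)\to a(x)$ and $\mathbf P_x(\tau>t)\le Cw(x)r(t)$.

*Proof.* The case $x=0$ is trivial. For $x\ne0$,
$$z\int_0^\infty e^{-zt}\,\mathbf P_x(\tau>t)\,dt=\frac{G_z(0)-G_z(x)}{G_z(0)}.\tag{11}$$
As $z\downarrow0$, the numerator increases to $a(x)>0$. The denominator is asymptotic to $(2z)^{-1/2}$ if $d=1$, to $\pi^{-1}\log(1/z)$ if $d=2$, and to $1/\gamma$ if $d\ge3$. The Tauberian theorem gives the first two claims.

Taking $z=1/t$ in (11) gives, for $t\ge1$,
$$(1-e^{-1})\,\mathbf P_x(\tau>t)\le a(x)/G_{1/t}(0)\le Cw(x)r(t).$$
For $t\le1$ the bound is trivial. ∎

From (1) and monotonicity we get $r(t+s)/r(t)\to1$ for fixed $s$, and
$$r(t/2)\le Cr(t),\qquad\int_0^tr\le Ctr(t),\qquad r(t-s)\le C(1+s)r(t)\quad(0\le s\le t).\tag{12}$$

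**Proposition 9.** For all $x,y\in\mathbb Z^d$:

1. $\sum_{y'}|Q_t(x,y')|\le C\min\{1,w(x)r(t)\}$ for all $t\geq 0$;
2. $Q_t1(x)/r(t)\to-g(x)/(\beta-\gamma)$;
3. $Q_t(x,y)=o(r(t))$.

*Proof.* **Step 1: monotonicity.** Let $f\in\ell^2$ be orthogonal to $h$. The function $f'=f-f(0)h$ vanishes at 0, so
$$0\ge\langle f',\Delta f'\rangle=\langle f',Hf'\rangle=\langle f,Hf\rangle+\theta f(0)^2\|h\|_2^2 .$$
Thus $H\le0$ on $h^\perp$. By the spectral theorem, $Q_t(x,x)$ is non-negative and non-increasing in $t$, and $Q_t(x,y)^2\le Q_t(x,x)Q_t(y,y)$.

**Step 2: the remainder at the origin.** Define $n(t)=Q_t(0,0)$ for $t\ge0$ and $n(t)=-\kappa e^{\theta t}$ for $t<0$. Then
$$m(t)\mathbf 1_{t\ge0}=\kappa e^{\theta t}+n(t)\qquad(t\in\mathbb R).\tag{13}$$
For $z>\theta$, taking Laplace transforms in (2) gives
$$\int_0^\infty e^{-zt}n(t)\,dt=\frac{G_z(0)}{1-\beta G_z(0)}-\frac\kappa{z-\theta}.$$
After clearing denominators, both sides are real-analytic on $(0,\infty)$, because $n$ is bounded. So the identity also holds for $0<z<\theta$. Letting $z\downarrow0$, monotone convergence gives $\int_0^\infty n=1/(\gamma-\beta)+\kappa/\theta$. Hence
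$$n\in L^1(\mathbb R),\qquad\int_{\mathbb R}n=-\frac1{\beta-\gamma},\qquad n(t)=o(1/t)\quad(t\to+\infty),\tag{14}$$
where the last statement uses monotonicity.

**Step 3: a convolution formula.** Let $F_x$ be the law of $\tau$ under $\mathbf P_x$, restricted to $[0,\infty)$. Let $p_t^\dagger(x,y)=\mathbf P_x(S_t=y,\tau>t)$. The strong Markov property and symmetry give
$$u_t(x,y)=p_t^\dagger(x,y)+\int_{[0,t]}u_{t-s}(0,y)F_x(ds),\qquad u_t(0,y)=\int_{[0,t]}m(t-s')F_y(ds').$$
Insert (13) and use $\int e^{-\theta s}F_x(ds)=h(x)$. This yields
$$Q_t(x,y)=p^\dagger_t(x,y)+\iint n(t-s-s')\,F_x(ds)F_y(ds').\tag{15}$$
The killed walk is transient, so (15) shows that $\int_0^\infty Q_t(x,x)\,dt<\infty$. By Step 1, $Q_t(x,y)=o(1/t)$. This proves part 3.

**Step 4: summing over $y$.** We have
$$\sum_yF_y(ds)=\delta_0(ds)+r(s)\,ds .$$
Indeed, both sides have Laplace transform $1/(zG_z(0))$. For the right side, use (11) and $G_z(0)-G_z(e_1)=1-zG_z(0)$.

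For $t\in\mathbb R$ define
$$\psi(t)=n(t)+\int_0^\infty n(t-s)r(s)\,ds,$$
and define $\bar\psi$ in the same way with $|n|$ in place of $n$. Then (15) gives
$$Q_t1(x)=\mathbf P_x(\tau>t)+\int\psi(t-s)F_x(ds),\tag{16}$$
$$\sum_y|Q_t(x,y)|\le\mathbf P_x(\tau>t)+\int\bar\psi(t-s)F_x(ds).\tag{17}$$
The functions $\psi$ and $\bar\psi$ are bounded and tend to 0 at $-\infty$. As $t\to+\infty$,
$$\psi(t)/r(t)\to\int_{\mathbb R} n,\qquad\bar\psi(t)/r(t)\to\int_{\mathbb R}|n| .\tag{18}$$
To see this, note first that $n(t)=o(r(t))$. The range $s\le t/2$ contributes at most $n(t/2)\int_0^tr=o(r(t))$, by (12) and (14). On the range $s>t/2$ the ratio $r(s)/r(t)$ is bounded, and dominated convergence in the variable $t-s$ gives (18).

The right side of (17) is bounded uniformly in $x$ and $t$. Splitting the integral at $s=t/2$ shows that it is also at most $Cr(t/2)+C\,\mathbf P_x(\tau>t/2)\le Cw(x)r(t)$. This proves part 1.

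**Step 5: the limit.** Divide (16) by $r(t)$. The first term tends to $a(x)$. By (14), (18) and dominated convergence, the range $s\le t/2$ of the integral contributes $-\mathbf P_x(\tau<\infty)/(\beta-\gamma)$ in the limit.

The integral over $s>t/2$ is $o(r(t))$. If $d\ge3$, this holds because it is at most $C\,\mathbf P_x(t/2<\tau<\infty)\to0$ in absolute value. If $d\le2$, then $\psi$ tends to 0 at both $\pm\infty$, and for any $L>0$ the integral is bounded by
$$\sup_{|s|\ge L}|\psi(s)|\;\mathbf P_x(\tau>t/2)+C\,\mathbf P_x(t-L<\tau\le t+L).$$
By Lemma 8 the second term is $o(r(t))$, and the first is at most $Cw(x)r(t)\sup_{|s|\ge L}|\psi(s)|$. Letting $L\to\infty$ proves the claim.

The limit of $Q_t1(x)/r(t)$ is therefore
$$a(x)-\frac{1-\gamma a(x)}{\beta-\gamma}=-\frac{g(x)}{\beta-\gamma}.$$
This proves part 2. ∎

**Proof of Theorem 1 for $\beta>\gamma$, and of Theorem 2(a).** Applying $Q_0$ to (6) gives
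$$X_t-\kappa e^{\theta t}W_th=Q_0Y_t+\int_0^tQ_{t-s}HY_s\,ds .$$
By Proposition 9(1), the operators $Q_t$ are uniformly bounded on $\ell^1$. By (7), the right side has $\ell^1$ norm at most $K(1+t)^{d+6}e^{(\theta-\lambda)_+t/2}$, which is $o(e^{\theta t})$. Hence, almost surely in $\ell^1$,
$$\mu_t:=e^{-\rho t}\Pi_t\to\kappa Wh=W_*\nu.\tag{19}$$
Also $\mathbb E\mu_t=\kappa h+e^{-\theta t}Q_t\delta_0\to\kappa h$ in $\ell^1$. Since $W>0$ and $h>0$, both results follow. ∎

## 6. The speed of localisation

For bounded $f$ put $\bar f=f-\langle\nu,f\rangle$. Then
$$\langle f,\widehat\Pi_t-\nu\rangle=\langle\bar f,\Pi_t\rangle/N_t .$$
Since $\langle h,\bar f\rangle=0$, we have $P_t\bar f=Q_t\bar f=Q_tf-\langle\nu,f\rangle Q_t1$. Proposition 9 gives
$$|P_t\bar f(x)|\le C\|f\|_\infty\min\{1,w(x)r(t)\},\tag{20}$$
$$\frac{P_t\bar f(x)}{r(t)}\to\frac{\langle\nu,f\rangle}{\beta-\gamma}\,g(x)\qquad\text{if }f\text{ has finite support}.\tag{21}$$

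### 6.1 Proof of Theorem 3(a)

Here $\theta<\lambda$, so $V$ exists and is non-zero by Section 3. Pairing (8) with $\bar f$ gives
$$\langle\bar f,X_t\rangle=\langle P_t\bar f,Y_\infty\rangle+\langle\bar f,R_t\rangle+\int_0^t\langle P_{t-s}\bar f,HR_s\rangle\,ds.\tag{22}$$
By (8), (12) and (20), the integrand is at most $K\|f\|_\infty r(t)(1+s)e^{-\eta s}$ in absolute value. The other two terms are at most $K\|f\|_\infty r(t)$. Here $K$ does not depend on $f$. Taking the supremum over $\|f\|_\infty\le1$ and using (19), we get
$$\|\widehat\Pi_t-\nu\|_1\le Ke^{\lambda t}r(t)/N_t\le Ke^{-\theta t}r(t).$$

Now take $f=\delta_x$ and divide (22) by $r(t)$. By (20), (21) and dominated convergence, the first term tends to $\nu(x)\langle g,Y_\infty\rangle/(\beta-\gamma)$. The second term tends to 0. For each $s$, the integrand tends to a multiple of $\langle g,HR_s\rangle=0$, so the integral tends to 0 as well. Thus
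$$\langle\bar f,X_t\rangle/r(t)\to\nu(x)V/(\beta-\gamma).$$
Since $N_t\sim W_*e^{\rho t}$, this is the stated limit. It is non-zero, so it also gives the lower bound on $\|\widehat\Pi_t-\nu\|_1$. ∎

### 6.2 A central limit theorem for $\theta\ge\lambda$

Fix a bounded $f$; constants may now depend on $\|f\|_\infty$. Put
$$v(t)=\int_0^te^{(\lambda-\theta)s}r(s)^2ds,\qquad A(t)=\int_0^te^{(\lambda-\theta)s}\langle\nu,\Lambda(P_s\bar f)\rangle\,ds .$$
When $\theta=\lambda$, this $v$ is the function in Theorem 3(b). By (20),
$$\Lambda(P_s\bar f)\le Cr(s)^2w^2.\tag{23}$$

**Lemma 10.** Suppose that $\theta\ge\lambda$ and $A(t)/v(t)\to\varsigma^2$. Then $\sqrt{N_t/v(t)}\,\langle f,\widehat\Pi_t-\nu\rangle\Rightarrow N(0,\varsigma^2)$.

*Proof.* We first strengthen (19). From $P_sh=e^{\theta s}h$ and symmetry,
$$u_s(x,y)\le e^{\theta s}h(y)/h(x),\qquad\text{and in particular}\qquad\mathbb E\mu_s\le h.\tag{24}$$
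For each $x$, the non-negative variables $\mu_s(x)$ converge almost surely to $W_*\nu(x)$, and their means converge to the mean of the limit. By Scheffé's lemma they converge in $L^1$. Since $h$ decays exponentially, (24) and dominated convergence give
$$\mathbb E\langle w^2,|\mu_s-W_*\nu|\rangle\to0.\tag{25}$$

Let $\varepsilon_t=e^{(\lambda-\theta)t/2}/\sqrt{v(t)}$. Then $\varepsilon_t\to0$; for $\theta=\lambda$ this holds because $v(t)\to\infty$ by (1). Choose a deterministic $t_0=t_0(t)\le t/2$ that tends to infinity so slowly that $\varepsilon_te^{\rho t_0}\to0$. By (5),
$$M_s=\varepsilon_t\langle P_{t-s}\bar f,X_s\rangle,\qquad0\le s\le t,$$
is a martingale, and $M_t=\langle\bar f,\Pi_t\rangle/\sqrt{e^{\rho t}v(t)}$. By (20), its jumps are at most $C\varepsilon_t$, and $\mathbb E|M_{t_0}|\le C\varepsilon_tZ_{t_0}\to0$.

The increment of its bracket over $[t_0,t]$ is
$$\frac1{v(t)}\int_0^{t-t_0}e^{(\lambda-\theta)s}\langle\Lambda(P_s\bar f),\mu_{t-s}\rangle\,ds .$$
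By (23) and (25), this differs from $W_*A(t-t_0)/v(t)$ by a term tending to 0 in $L^1$. Moreover
$$0\le\frac{A(t)-A(t-t_0)}{v(t)}\le Ct_0e^{(\theta-\lambda)t_0}\varepsilon_t^2\to0 .$$
So the increment of the bracket tends to $W_*\varsigma^2$ in probability.

Let $\omega_t=e^{-\rho t_0}N_{t_0}$. This variable is known at time $t_0$, is at least $e^{-\rho t_0}$, and tends to $W_*>0$ almost surely. Hence $(M_s-M_{t_0})/\sqrt{\omega_t}$, for $t_0\le s\le t$, is a square-integrable martingale. Its jumps are at most $C\varepsilon_te^{\rho t_0/2}\to0$, and its terminal bracket tends to $\varsigma^2$ in probability.

The martingale central limit theorem gives $M_t/\sqrt{\omega_t}\Rightarrow N(0,\varsigma^2)$. Since $\omega_t/(e^{-\rho t}N_t)\to1$, the lemma follows. ∎

### 6.3 Proof of Theorem 3(b)

Here $\theta=\lambda$. Let $f$ have finite support. By (21), (23) and dominated convergence,
$$\frac{\langle\nu,\Lambda(P_s\bar f)\rangle}{r(s)^2}\to\frac{\langle\nu,f\rangle^2\langle\nu,\Lambda g\rangle}{(\beta-\gamma)^2}.$$
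Since $v(t)\to\infty$, the ratio $A(t)/v(t)$ has the same limit.

To compute the constant, use $\Delta g=-\beta\delta_0$ and $g(0)=1$:
$$\Lambda g=(\lambda+\beta\delta_0)g^2+\Delta(g^2)-2g\Delta g=\lambda g^2+H(g^2)+2\beta\delta_0 .$$
Since $H\nu=\theta\nu$ and $\beta\nu(0)=\theta=\lambda$, we get $\langle\nu,\Lambda g\rangle=2\lambda(\langle\nu,g^2\rangle+1)$. So Lemma 10 applies with $\varsigma^2=\sigma^2\langle\nu,f\rangle^2$. The Cramér–Wold device finishes the proof. ∎

### 6.4 Proof of Theorem 3(c)

Here $\theta>\lambda$, so $v(\infty)$ and $A(\infty)$ are finite. Lemma 10 gives
$$\sqrt{N_t}\,\langle f,\widehat\Pi_t-\nu\rangle\Rightarrow N(0,A(\infty))$$
for every bounded $f$. If $f$ is not constant, then $A(\infty)>0$, because $\Lambda(P_s\bar f)\ge\lambda(P_s\bar f)^2$ and $P_s\bar f\to\bar f$ as $s\downarrow0$. It remains to prove tightness in $\ell^1$.

Take $f=\delta_y$, so that $P_s\bar f(x)=u_s(x,y)-\nu(y)P_s1(x)$. By (20), (24) and $Z_s\le Ce^{\theta s}$,
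$$|P_s\bar f(x)|\le C\min\{1,e^{\theta s}h(y)/h(x)\}.$$
The equation $Hh=\theta h$ shows that the values of $h$ at neighbouring sites have bounded ratio. With $b=(\theta-\lambda)/(2\theta)\in(0,1)$, we deduce
$$(P_s\bar f(x))^2+\Lambda(P_s\bar f)(x)\le Ce^{(\theta-\lambda)s/2}\,h(y)^b\,h(x)^{-b}.$$
By (5), the bound $\mathbb E\mu_s\le h$, and the summability of $h^{1-b}$,
$$e^{-\rho t}\,\mathbb E\langle\bar f,\Pi_t\rangle^2=e^{(\lambda-\theta)t}(P_t\bar f(0))^2+\int_0^te^{(\lambda-\theta)s}\langle\Lambda(P_s\bar f),\mathbb E\mu_{t-s}\rangle\,ds\le Ch(y)^b .$$
Thus, uniformly in $t$ and $y$,
$$\mathbb E\,e^{-\rho t/2}|\Pi_t(y)-N_t\nu(y)|\le Ch(y)^{b/2}.$$
The right side is summable in $y$, so the family $e^{-\rho t/2}(\Pi_t-N_t\nu)$ is tight in $\ell^1$. Since $e^{-\rho t}N_t\to W_*>0$, the family $\sqrt{N_t}(\widehat\Pi_t-\nu)$ is also tight. Its limit law is determined by the one-dimensional limits above. ∎

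## References

- [A] K. B. Athreya, Limit theorems for multitype continuous time Markov branching processes I, II. *Z. Wahrsch. Verw. Gebiete* 12 (1969).
- [ABY] S. Albeverio, L. V. Bogachev, E. B. Yarovaya, Asymptotics of branching symmetric random walk on the lattice with a single source. *C. R. Acad. Sci. Paris Sér. I* 326 (1998).
- [BBC] V. Bansaye, T. Berah, B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324.
- [BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.
- [BW] S. Bocharov, L. Wang, Branching Brownian motion with spatially-homogeneous and point-catalytic branching. arXiv:1803.10479.
- [CM] M. Cranston, S. Molchanov, On the critical behavior of a homopolymers model. arXiv:1508.06915.
- [CRY] Z.-Q. Chen, Y.-X. Ren, T. Yang, Law of large numbers for branching symmetric Hunt processes with measure-valued branching rates. arXiv:1503.00106.
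- [CS] Z.-Q. Chen, Y. Shiozawa, Limit theorems for branching Markov processes. *J. Funct. Anal.* 250 (2007).
- [CZ] B. Cloez, N. Zalduendo, Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430.
- [DH] C. B. C. Dean, E. Horton, Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.
- [J] S. Janson, Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* 110 (2004).
- [JaS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
- [JoS] M. Jonckheere, S. Saglietti, On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity. arXiv:1711.05674.
- [MS] C. Mailler, B. Schapira, A localisation phase transition for the catalytic branching random walk. arXiv:2412.11842. Numbering follows the version titled *Catalytic branching random walk*.
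- [RSZ] Y.-X. Ren, R. Song, R. Zhang, Central limit theorems for supercritical branching Markov processes. arXiv:1305.0610.
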